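# Node corrections to Morse index stability for polyharmonic maps in the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along a bubbling sequence of biharmonic maps in dimension four, the Morse index is at least the sum of the indices of the limiting components, and index plus nullity is at most the corresponding sum. We improve both inequalities by explicit terms attached to the points where components meet. We prove the result for polyharmonic maps of every order $m$, extrinsic or intrinsic, on compact Riemannian $2m$-manifolds and for arbitrary bubble trees. The new bounds are attained for every $m$. We also construct biharmonic maps $B^4\to S^4$ of index at least three whose limit and bubble are both stable.

## 1. Introduction

### 1.1 Known results

Write $\mathrm{NI}=\mathrm{Ind}+\mathrm{Null}$. Let $u_k:B^4\to N$ be biharmonic maps of bounded energy that converge to a map $v_0$ with bubbles $v_1,\dots,v_\ell$. The main theorem of Michelat [M] states that, for large $k$,
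$$\sum_{i=0}^\ell \mathrm{Ind}(v_i)\le \mathrm{Ind}(u_k)\le \mathrm{NI}(u_k)\le\sum_{i=0}^\ell \mathrm{NI}(v_i).\tag{1}$$
He suggests that his method should extend to polyharmonic maps. For extrinsic polyharmonic maps, the energy identity and the no-neck property are due to Ai and Yin [AY].

For harmonic maps of surfaces, (1) and its variants are due to Moore–Ream [MR], Yin [Y1], Da Lio–Gianocca–Rivière [DGR] and Hirsch–Lamm [HL]. Yin [Y2] showed that constant bubbles may be omitted. Da Lio–Rivière–Schlagenhauf [DRS] treat degenerating surfaces, where limiting geodesics enter the sums as further components.

Gao and Zhu [GZ] recently found negative directions that these sums miss, for a two-bubble configuration of $\alpha$-harmonic maps $S^2\to S^n$. They use rotational Jacobi fields. The test fields of Section 4 are a general form of that idea.

### 1.2 Setting

All data are smooth. Let $m\ge1$ and $d=2m$. Let $(M,g)$ be a compact connected $d$-manifold, possibly with boundary, and let $N$ be a closed $n$-dimensional submanifold of a Euclidean space $\mathbb E$.

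A *monomial* is an expression $c(x,u)(\nabla^{j_1}u,\dots,\nabla^{j_p}u)$, multilinear in the derivatives, with all $j_a\ge1$. Its *degree* is $p$ and its *weight* is $\sum j_a$. We consider energies
$$E(u)=\int_M F,\qquad F=\tfrac12|\mathsf a\nabla^mu|^2+G.$$
Here $\mathsf a$ is a linear bundle map on $m$-tensors with $|\mathsf a\,\xi^{\otimes m}|=|\xi|^m$. The term $G$ is a finite sum of monomials with all $j_a\le m$. Each has either weight $<d$ and degree $\ge2$, or weight $d$ and degree $\ge3$.

This class contains $\frac12|\Delta^{m/2}u|^2$, where $\Delta^{m/2}=\nabla\Delta^{(m-1)/2}$ for odd $m$, and $\frac12|\nabla^mu|^2$. It also contains their intrinsic versions, formed with the connection of $u^*TN$.

Let $u_k$ be smooth critical points, bounded in $W^{m,2}$. A *bubble tree* is a finite tree with root $0$ and parent map $\pi$, together with the following data. Each vertex $i\ne0$ has centres $x_k^i\to x^i$, scales $\lambda_k^i\to0$, and charts $\Phi_k^i(y)=\exp_{x_k^i}(\lambda_k^iy)$ on $M_i=\mathbb R^d$. The charts use a fixed orthonormal frame near $x^i$, parallel if $g$ is flat there. Put $M_0=M$, $\lambda^0_k=1$ and $\Phi^0_k=\mathrm{id}$. We require that
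$$L_i=\log(\lambda_k^{\pi(i)}/\lambda_k^i)\to\infty,\qquad(\Phi_k^{\pi(i)})^{-1}(x_k^i)\to y_i\in\operatorname{int}M_{\pi(i)},$$
with distinct points $y_i$ for distinct children of a vertex. Let $M_i^*$ be $M_i$ with the points belonging to its children removed.

Put $\mathbb S=S^{d-1}$. *Neck $i$* consists of the points $\Phi_k^i(e^s\theta)$ with $s_0\le s\le L_i-s_0$ and $\theta\in\mathbb S$. On it we write $r=\lambda_k^ie^s$. *Bubble convergence* means:

* **(T1)** $u_k\circ\Phi_k^i\to v_i$ in $C^\infty_{\rm loc}(M_i^*)$ for every $i$, including up to $\partial M$ when $i=0$.
* **(T2)** On each neck, $\lim_{s_0\to\infty}\limsup_k\sup r^j|\nabla^ju_k|=0$ for every $j\ge1$.

These are the conditions that the usual construction obtains from $\varepsilon$-regularity when there is compactness at the boundary. We assume neither the energy identity nor the no-neck property.

The root and the vertices with $v_i$ nonconstant are called *real*, and are numbered $0,\dots,\ell$. The other vertices are *ghosts*. A bubble $v_i$ is critical for the weight-$d$ part of $F$, frozen at $x^i$. We shall see that $v_i$ is smooth on $M_i$ and that $p_i=v_i(\infty)$ exists.

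Index and nullity refer to the second variation $Q$ on vector fields tangent to $N$ along the map. The fields are of class $W_0^{m,2}(M)$ for $u_k$ and $v_0$. For bubbles they are of class $W^{m,2}(S^d)$, where $S^d=\mathbb R^d\cup\{\infty\}$.

### 1.3 The corrections

Fix a finite-dimensional space $\mathfrak k$, possibly zero, of vector fields on $N$ whose flows leave $F$ unchanged. Call it *transitive* if $\mathfrak k(p)=T_pN$ for all $p$. A transitive $\mathfrak k$ exists for the polyharmonic energies when $N$ is a round sphere, and for the intrinsic ones when $N$ is homogeneous.

Call a real vertex $i\ge1$ a *conformal node* if its parent is real and the following hold near $x^i$:

* $g$ is flat;
* in Euclidean coordinates, $F$ has weight exactly $d$ and does not depend on $x$;
* Möbius transformations carry local critical points to local critical points.

On a flat domain, these three conditions hold for the extrinsic polyharmonic energies, by the conformal covariance of $\Delta^m$. They also hold for the intrinsic biharmonic energies, which differ from the extrinsic ones by conformally invariant quartic terms in $\nabla u$. Thus, in the setting of [M], every bubble whose parent is real gives a conformal node.

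At a conformal node, Lemma 7 gives linear maps $A_i,B_i:\mathbb R^d\to T_{p_i}N$ with
$$v_{\pi(i)}(y_i+x)=p_i+A_ix+o(|x|),\qquad v_i(y)=p_i+B_i\frac y{|y|^2}+o(|y|^{-1}).$$
Define
$$n_i=\dim\big(\mathfrak k(p_i)+\operatorname{im}A_i+\operatorname{im}B_i\big).$$
Let $\mathfrak{co}(d)=\mathbb R I\oplus\mathfrak{so}(d)$. Let $\mathfrak h_i=\{Y\in\mathfrak k:Y(p_i)=0\}$ if $\mathfrak k$ is transitive, and $\mathfrak h_i=0$ otherwise. For $\gamma=(T,Y)\in\mathfrak g_i:=\mathfrak{co}(d)\oplus\mathfrak h_i$ put
$$A^\gamma=A_iT+dY(p_i)A_i,\qquad B^\gamma=-B_iT^\top+dY(p_i)B_i,\qquad \mathcal I_i(\gamma)=\langle A^\gamma,B^\gamma\rangle,$$
where $\langle A,B\rangle=\operatorname{tr}A^\top B$. Let $\kappa_i^+$ and $\kappa_i^-$ be the numbers of positive and negative eigenvalues of the quadratic form $\mathcal I_i$.

For the remaining real vertices $i\ge1$, put $n_i=\dim\mathfrak k(p_i)$ and $\kappa_i^\pm=0$.

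### 1.4 Results

**Theorem 1.** *Under bubble convergence, for all large $k$,*
$$\sum_{i=0}^\ell\mathrm{Ind}(v_i)+\sum_{i=1}^\ell\kappa_i^-\ \le\ \mathrm{Ind}(u_k)\ \le\ \mathrm{NI}(u_k)\ \le\ \sum_{i=0}^\ell\mathrm{NI}(v_i)-\sum_{i=1}^\ell\big(n_i+\kappa_i^+\big).$$

To my knowledge, even (1) is new for $m\ge3$. The corrections improve (1) for biharmonic maps and also for harmonic maps.

**Corollary 2.**

(a) *If $\mathfrak k$ is transitive, then $\mathrm{NI}(u_k)\le\sum_i\mathrm{NI}(v_i)-\ell n$ for large $k$.*

(b) *Let $m\ge2$ and let $i$ be a conformal node. Then $S=A_i^\top B_i$ is symmetric. If its eigenvalues are $s_a$, then $\kappa_i^+$ (respectively $\kappa_i^-$) is at least the number of positive (respectively negative) terms among $-\operatorname{tr}S$ and $s_a+s_b$, $a<b$. In particular, $\kappa_i^\pm\ge1$ when $S\ne0$.*

So for $m\ge2$, equality on the left of (1) for infinitely many $k$ forces $\operatorname{im}A_i\perp\operatorname{im}B_i$ at every conformal node. Equality on the right forces $A_i=B_i=0$.

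**Theorem 3.**

(a) *There are extrinsic biharmonic maps $u_k:B^4\to S^4$ with one bubble such that $\mathrm{NI}(v_0)=\mathrm{Ind}(v_1)=0$ and $\mathrm{Null}(v_1)=15$, while $3\le\mathrm{Ind}(u_k)\le\mathrm{NI}(u_k)\le8$. Here (1) gives only the bounds $0$ and $15$.*

(b) *For every $m$ and $\ell$, both bounds of Theorem 1 are attained by the conformally invariant extrinsic energy on $S^{2m}$.*

(c) *For every $\ell\geq1$ and $n\ge3$, both bounds are attained by harmonic maps $S^2\to S^n$ for which all $n_i,\kappa_i^+,\kappa_i^-$ are positive.*

For the upper bound, we cut the necks and allow variations to jump by exact Jacobi fields coming from symmetries. This enlarges a nonpositive subspace, and we show that the enlarged space still has dimension at most $\sum\mathrm{NI}(v_i)$.

Throughout, $k$ is large and constants do not depend on $k$.

## 2. Decay away from the real components

The Euler–Lagrange equation gives the tangential part of $\Delta^mu$. Differentiating the relation $\nabla u\in T_uN$ gives the normal part. Together they yield
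$$(-\Delta_g)^mu=\mathcal R(u),\tag{2}$$
where $\mathcal R$ is a sum of monomials, each having either weight $<d$ and degree $\geq 1$, or weight $d$ and degree $\ge2$.

In cylindrical coordinates, the Euclidean operator $r^d(-\Delta)^m$ acts on spherical harmonics of degree $l$ as
$$\mathcal P=\prod_{j=0}^{m-1}\big((l+2j)^2-\partial_s^2\big).$$
For $l=0$, its lowest-order term is $-c_1\partial_s^2$ with $c_1>0$. We write $D$ for derivatives on the cylinder. Fix a smooth nonincreasing function $\chi$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$.

The constant $s_0$ is fixed in the next lemma. Given $s_0$, choose connected compact domains $K_i\subset M_i^*$ by cutting off the ends so far out that the sets $\Phi_k^i(K_i)$ and the necks cover $M$, with overlaps of length at least $5$. Put $\alpha_i=\sup_{K_i}|\nabla(u_k\circ\Phi_k^i)|$.

The next proof combines a Pohozaev identity with decay of the remaining modes, following the scheme of [LY, AY].

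**Lemma 4.** *If $s_0$ is large, then on neck $i$, with $L=L_i$ and for all $j\ge1$,*
$$|D^ju_k|\le C_j\big(\alpha_ie^{-3s/4}+\alpha_{\pi(i)}e^{-3(L-s)/4}+r^{1/2}\big).\tag{3}$$
*At a conformal node the term $r^{1/2}$ can be omitted.*

*Proof.* Write $u=u_k$, let $\bar u(s)$ be its spherical mean, and put $Z_s=[s-1,s+1]\times\mathbb S$. Define
$$\phi(s)=\inf_{p\in\mathbb E}\|u-p\|_{L^2(Z_s)},\qquad\Psi u=u-\bar u+\bar u'',\qquad\psi(s)=\|\Psi u\|_{L^2(Z_s)}.$$
By (T2), the supremum $\varepsilon$ of $\phi+r$ over a slightly enlarged neck is as small as we wish.

Equation (2) reads $\mathcal Pu=\sum_{j=1}^d b_jD^ju$, with coefficients of size $O(r+\sum_{1\le j<d}|D^ju|)$. By (T2) these are small in any prescribed $C^j$ norm. Interior estimates for this linear equation, applied to $u-p$, give on the middle half of $Z_s$
$$|D^ju|\le C_j\phi(s)\quad(j\ge1),\qquad|D^j\mathcal Pu|\le C_j(\phi(s)+r)\phi(s)\quad(j\ge0).\tag{4}$$
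At a conformal node the term $r$ is absent. The finitely many constants used below to fix $\varepsilon$ do not depend on $s_0$.

*Step 1: the Pohozaev identity.* In normal coordinates at $x_k^i$, write $F\,d\mathrm{vol}=\mathcal F\,dx$. Differentiate $\int_{B_r}\mathcal F[u(e^\sigma\cdot)]\,dx$ at $\sigma=0$ in two ways.

Integration by parts leaves only a boundary term, because $x\cdot\partial u$ is tangent to $N$. A change of variables instead gives $r\int_{\partial B_r}\mathcal F$ plus an interior integral. In that integral, the coefficient $c$ of a monomial of weight $t$ is replaced by $(t-d)c-x\cdot\partial_xc$. Since $\partial^ju$ is bounded in $L^{d/j}$ for $1\le j\le m$, Hölder's inequality shows that the interior integral is $O(r)$.

Thus the difference $\mathcal H(s)$ of the two boundary terms is $O(r)$. It is zero at a conformal node.

By (4), $\mathcal H=\mathcal H_2[u]+O(\varepsilon\phi^2)$. Here $\mathcal H_2$ is the corresponding expression for the Lagrangian $\frac12|\mathsf a(x_k^i)\partial^mu|^2$, and is quadratic in $Du,\dots,D^{d-1}u$ on $\{s\}\times\mathbb S$. For any smooth $f$ on the ball, the same computation gives
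$$\mathcal H_2[f](s)=-\int_{-\infty}^s\int_{\mathbb S}\mathcal Pf\cdot\partial_sf.$$
Take $f$ radial, zero near the centre, and affine with slope $\beta$ near the given value of $s$. Then $\int f^{(2j)}\cdot f'=0$ for $j\ge2$, so $\mathcal H_2[f](s)=\frac12c_1|\mathbb S||\beta|^2$.

Let $\hat u$ be the affine function tangent to $\bar u$ at $s$, and let $\beta$ be its slope. We have $\|u-\hat u\|_{L^2(Z_s)}\le C\psi$ and $\mathcal P\hat u=0$. Interior estimates therefore bound the derivatives of $u-\hat u$ at $s$ by $C(\psi+\varepsilon\phi)$. Comparing $\mathcal H_2[u]$ with $\mathcal H_2[\hat u]$ gives
$$|\beta|^2\le C(r+\varepsilon\phi^2+\phi\psi).$$
Also $\phi\le C(|\beta|+\psi)$. For small $\varepsilon$ we conclude that
$$\phi\le C(\psi+r^{1/2}),\tag{5}$$
without $r^{1/2}$ at a conformal node.

*Step 2: decay.* Cut $u$ off to constants just beyond the two ends of the neck, obtaining $\tilde u$ on $\mathbb R\times\mathbb S$. Then $\mathcal P\tilde u$ is $O(\varepsilon\phi)$ on the neck, and is $O(\alpha_i)$ or $O(\alpha_{\pi(i)})$ on the two added pieces.

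The function $\Psi\tilde u$ has compact support. Mode by mode and up to sign, it is obtained from $\mathcal P\tilde u$ by at most $m$ convolutions with kernels $e^{-t|s|}/(2t)$, where $t\ge1$. Hence
$$\psi(s)\le C\sup_{s'}e^{-3|s-s'|/4}\|\mathcal P\tilde u(s',\cdot)\|_{L^2(\mathbb S)}.$$
Let $V(s)$ be the bracket in (3). It satisfies $V(s')\le e^{3|s-s'|/4}V(s)$. With (5), this gives
$$\sup(\phi/V)\le C\varepsilon\sup(\phi/V)+C.$$
Absorb the first term on the right and use (4). ∎

Give the edge from $i$ to $\pi(i)$ the length $L_i$. Map each point of neck $i$ to the point of this edge at distance $s$ from $i$. Map the remaining regions of $M$ to the corresponding vertices. Let $\delta(x)$ be the distance in the tree from the image of $x$ to the set of real vertices.

Put $\rho=r$ on the necks and $\rho=\lambda_k^i$ on the region of vertex $i$. Then $\rho\le Ce^{-\delta}$. Put $d\mu=\rho^{-d}d\mathrm{vol}$. We also write $D^j=\rho^j\nabla^j$ on all of $M$. On the necks, the two meanings of $D$ give equivalent sums $|Dw|+\dots+|D^jw|$.

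A *block* is a set $\Phi_k^i(K_i)$ or a piece of neck of length one. For each $t$, a bounded number of blocks covers $\{t\le\delta\le t+1\}$.

For harmonic maps, decay across ghosts was proved in [Y2].

**Proposition 5.** *On $M$ we have $|D^ju_k|\le C_je^{-\delta/2}$ for all $j\ge1$.*

*Proof.* For adjacent vertices $i\sim j$, let $L_{ij}$ be the length of the edge between them. We claim that each ghost $i$ satisfies
$$\alpha_i\le C\Big(\sum_{j\sim i}\alpha_je^{-3L_{ij}/4}+(\lambda_k^i)^{1/2}\Big).\tag{6}$$
Otherwise the bracket is $o(\alpha_i)$ along a subsequence. Consider $f_k=(u_k\circ\Phi_k^i-a_k)/\alpha_i$, where $a_k$ is the value at a fixed point of $K_i$.

By (3), the $f_k$ are locally bounded on $M_i^*$. Since $v_i$ is constant, they solve linear equations whose coefficients converge smoothly to those of $\Delta^m$. A subsequence therefore converges in $C^\infty_{\rm loc}(M_i^*)$ to a function $f$ with $\Delta^mf=0$ and $\sup_{K_i}|\nabla f|=1$.

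By (3), all $D^jf$ with $j\ge1$ decay exponentially at every end. So $f$ is bounded, and $\Delta^mf=0$ holds in distributions on $\mathbb R^d$. By Liouville's theorem $f$ is constant. This contradiction proves (6).

Let $\delta_i$ be the value of $\delta$ at vertex $i$, and let $\Lambda=\max_i\alpha_ie^{\delta_i/2}$. At real vertices, $\alpha_i\le C$ and $\delta_i=0$. At ghosts use (6), together with $\delta_i\le\delta_j+L_{ij}$ and $\lambda_k^i\le e^{-\delta_i}$. This gives $\Lambda\le o(1)\Lambda+C$. The proposition now follows from (3) and interior estimates. ∎

In particular, $u_k$ oscillates by at most $Ce^{-t/2}$ on each component of $\{\delta\ge t\}$. This gives the existence of $p_i$ and the no-neck property, also across ghosts.

The punctures of $v=v_i$ are removable. Indeed, $r^j|\nabla^jv|\le C_jr^{1/2}$ near a puncture. So (2), frozen if $i\neq0$, holds in distributions, with right side $O(r^{1-d})$. Hence $v\in W^{d,p}_{\rm loc}$ for $p=d/(d-\frac34)$. The Sobolev and Hölder inequalities improve this to $p=d/(d-\frac32)$, so $\nabla v$ is bounded. Each term of $\mathcal R$ places at most $d-2$ derivatives in total on factors $\nabla v$. The usual product estimates now gain one derivative at each step.

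## 3. The second variation

Let $\Pi$ be the nearest-point projection onto $N$, and let $\mathrm{pr}_p$ be the orthogonal projection onto $T_pN$. Then $Q_u(w)=\int q_u(w)$, where
$$q_u(w)=F''(u)(w,w)+F'(u)\big(D^2\Pi(u)(w,w)\big)=|\mathsf a\nabla^mw|^2+b_u(w).$$
We use the same letters for the associated bilinear forms, and abbreviate $Q=Q_{u_k}$ and $q=q_{u_k}$.

The form $b_u$ has no term quadratic in $\nabla^mw$. Each of its terms has total weight at most $d$, and those of weight $d$ contain a derivative of $u$. Proposition 5 gives
$$|b_{u_k}(w,\xi)|\,d\mathrm{vol}\le Ce^{-\delta/2}\Big(\sum_{j=0}^m|D^jw|\Big)\Big(\sum_{j=0}^m|D^j\xi|\Big)d\mu.\tag{7}$$

A tangent field $z$ is *Jacobi* on a ball if $Q(z,\xi)=0$ for every tangent field $\xi$ with compact support in its interior. The derivative of a family of critical points is Jacobi.

Define
$$[w]_\Omega^2=\int_\Omega\sum_{j=1}^m|D^jw|^2d\mu,\qquad\|w\|_\Omega^2=[w]_\Omega^2+\int_\Omega|w|^2d\mu.$$
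For $1\le j\le m$, apply Hardy's inequality of order $m-j<d/2$ to $\nabla^jw$ at each centre $x_k^i$. This gives
$$[w]_M\le C\|w\|_{W^{m,2}(M)}.\tag{8}$$
We use the same notation on $M_i^*$, regarded as a manifold with cylindrical ends. Let $H_i$ be the space of variations of $v_i$ specified in Section 1.2.

**Lemma 6.** *Let $i$ be real.*

(a) *$H_i$ consists of the tangent fields in $W^{m,2}_{\rm loc}(M_i^*)$ with $[w]<\infty$ and with zero boundary data on $\partial M_i$. Smooth fields compactly supported in the interior of $M_i^*$ are dense in $H_i$.*

(b) *$\mathrm{NI}(v_i)$ is finite. There are $\mathrm{NI}(v_i)$ functions $f_{i,a}\in C_c^\infty(M_i^*,\mathbb E)$ such that $Q_{v_i}$ is positive definite on $\{w\in H_i:\int w\cdot f_{i,a}=0\text{ for all }a\}$.*

*Proof.* (a) Hardy's inequality gives $[w]<\infty$ on $H_i$. Conversely, suppose $[w]<\infty$. On an end with coordinate $s\to\infty$, we then have $\|w(s,\cdot)\|^2_{L^2(\mathbb S)}=o(s)$. Hence $\chi(s/t-1)w\to w$ as $t\to\infty$ in the norm $([w]^2+\int_{K_i}|w|^2)^{1/2}$. This norm dominates the $W^{m,2}$ norm on $M$ or $S^d$. Both assertions follow.

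(b) The form $\int b_{v_i}$ is weakly continuous, by Rellich's theorem and the limit of (7). The principal part is coercive modulo a compact form. On $M$ this is Gårding's inequality, and on $\mathbb R^d$ it follows from Plancherel's theorem and Hardy's inequality.

By the spectral theorem, $Q_{v_i}$ becomes coercive after adding the squares of $\mathrm{NI}(v_i)<\infty$ continuous linear functionals. This property survives small perturbations of the functionals. Those of the form $\int w\cdot f$ with $f\in C_c^\infty(M_i^*,\mathbb E)$ separate points, so they are dense in the dual. ∎

## 4. Conformal nodes

Fix a conformal node $i$. Write $u=u_k$, $L=L_i$ and $h=\sqrt L$, and use the coordinate $y=e^s\theta$. For harmonic maps, an expansion of the following type is due to Yin [Y1]. Related balancing conditions appear in [Y1, QY].

**Lemma 7.** *On neck $i$,*
$$u=p^k+\beta^ks+e^{s-L}A^k\theta+e^{-s}B^k\theta+O\big(e^{-5s/4}+e^{-5(L-s)/4}\big),\tag{9}$$
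*with the same bound for all derivatives of the remainder. Moreover $A^k\to A_i$, $B^k\to B_i$ and $|\beta^k|\le Ce^{-L/2}$.*

*Proof.* Cut $u$ off to zero just beyond the neck, obtaining $\tilde u$. By (3) and (4), $\mathcal P\tilde u=f_1+f_2$, where both terms are supported in $0\le s\le L$ and, with all derivatives,
$$f_1=O(e^{-3s/2}),\qquad f_2=O(e^{-3(L-s)/2}).$$
The characteristic roots of $\mathcal P$ are integers. The Fourier transform in $s$ therefore shows that $\mathcal P:e^{\pm5s/4}H^{j+d}\to e^{\pm5s/4}H^j$ is invertible on $\mathbb R\times\mathbb S$. So we can solve $\mathcal Pg_a=f_a$ with
$$g_1=O(e^{-5s/4}),\qquad g_2=O(e^{-5(L-s)/4}),$$
again with all derivatives.

The function $\tilde u-g_1-g_2$ lies in the kernel of $\mathcal P$ and grows at most like $e^{5|s|/4}$. By separation of variables, it is a combination of $1$, $s$ and $e^{\pm s}\theta$. This proves (9).

Evaluating at the two ends of the neck shows that $p^k$, $L\beta^k$, $A^k$ and $B^k$ are bounded. Now let $k\to\infty$ with $s$ fixed, or with $L-s$ fixed. This gives the expansions of Section 1.3 and identifies the limits of $A^k$ and $B^k$.

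Finally, (9) gives $\psi(L/2)\le Ce^{-L/2}$. By (5), $\phi(L/2)\le Ce^{-L/2}$, and the bound on $\beta^k$ follows. ∎

For $c\in\mathbb R^d$, let $X_c(y)=|y|^2c-2(c\cdot y)y$. This is a Möbius vector field, and $X_c\cdot\partial(y/|y|^2)=c$. The fields $X_c\cdot\partial u$ and $e^Lc\cdot\partial u$ are Jacobi on the entire ball $\{s\le L-h+1\}$, including any smaller bubbles inside it. By (9), with all derivatives,
$$\begin{aligned}X_c\cdot\partial u&=B^kc+O(e^{-h/4}|c|)&&\text{on }h\le s\le h+1,\\ e^Lc\cdot\partial u&=A^kc+O(e^{-h/4}|c|)&&\text{on }L-h\le s\le L-h+1.\end{aligned}\tag{10}$$

Put $\tau=s-L/2$ and $\mathcal M_i=\{|\tau|\le2h\}$.

**Lemma 8.** *There are a constant $c_*>0$ and tangent fields $W^\gamma=W_i^\gamma$ along $u_k$, linear in $\gamma\in\mathfrak g_i$ and supported in the ball $\{\tau\le h+1\}$, with the following properties.*

(a) *For every tangent field $\xi$ on the ball $\{\tau\le2h\}$,*
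$$|Q(W^\gamma,\xi)|\le C|\gamma|\big(h^{-1/2}[\xi]_{\mathcal M_i}+e^{-h}\|\xi\|_{\mathcal M_i}\big).$$

(b) *$Q(W^\gamma,W^{\tilde\gamma})\to c_*\langle A^\gamma,B^{\tilde\gamma}\rangle$ for all $\gamma,\tilde\gamma\in\mathfrak g_i$.*

*Proof.* Write $\approx$ for equality up to $O(e^{-c_0L})$ in each $C^j(\mathcal M_i)$, for some $c_0>0$. Multiplication by factors $e^{Ch}$ preserves this relation. Let $\hat p\in N$ be a value of $u$ on $\{\tau=0\}$, so that $\hat p\to p_i$. By Lemma 7,
$$e^{L/2}(u-\hat p)\approx a+\hat\beta\tau+e^\tau A^k\theta+e^{-\tau}B^k\theta,\tag{11}$$
with $a$ and $\hat\beta$ bounded.

*Step 1: if $\mathfrak k$ is transitive, then $\hat\beta\approx0$.* For $Y\in\mathfrak k$ we have $F'(u)(Y(u))=0$ pointwise. So in the identity $\int F'(u)(\chi(\tau)Y(u))=0$, the integrand is supported in $0\le\tau\le1$. There $|D^ju|\le C_je^{-L/2}$. Keeping the terms linear in $Du$ and integrating by parts gives
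$$O(e^{-L})=\int u\cdot Y(\hat p)\,\mathcal P\chi\;d\tau\,d\theta.$$
Since $\int\mathcal P\chi\,d\tau=0$ and $\int\tau\mathcal P\chi\,d\tau=-c_1$, equation (11) yields $\hat\beta\cdot Y(\hat p)\approx0$. The component of $\hat\beta$ normal to $T_{\hat p}N$ is also $\approx0$, because $\partial_\tau u$ is tangent. Transitivity gives the claim.

*Step 2: construction.* Let $\gamma=(T,Y)$. If $\mathfrak k$ is transitive, choose $Y_k\in\mathfrak k$, linear in $Y$, with $Y_k(\hat p)=0$ and $Y_k\to Y$. Otherwise put $Y_k=0$. The field
$$z=e^{L/2}\big((Ty)\cdot\partial u+Y_k(u)\big)$$
is Jacobi on the ball $\{\tau\le2h\}$. Note that $(Ty)\cdot\partial\tau$ is constant and that $(Ty)\cdot\partial(y/|y|^2)=-T^\top y/|y|^2$. By (11) and Step 1,
$$z\approx z^0:=a'+e^\tau A'\theta+e^{-\tau}B'\theta,$$
where $a'$ is bounded, $A'\to A^\gamma$ and $B'\to B^\gamma$. Since $z$ is tangent, the components of $a',A',B'$ normal to $T_{\hat p}N$ are $\approx0$. Put
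$$W^0=\chi(\tau/h)\,a'+\chi(\tau+h)\,e^\tau A'\theta+\chi(\tau-h)\,e^{-\tau}B'\theta.$$
Define $W^\gamma=\mathrm{pr}_u\big(W^0+\chi(\tau+h)(z-z^0)\big)$ on $\mathcal M_i$. Extend it by $z$ on the inside and by $0$ on the outside. Then $W^\gamma\approx W^0$, and $W^\gamma=z$ for $\tau\le-h$.

*Step 3: estimates.* Since $z$ is Jacobi, replacing $\xi$ by $(1-\chi(\tau+2h))\xi$ does not change $Q(W^\gamma,\xi)$. Using (7) and integrating by parts, we obtain
$$Q(W^\gamma,\xi)=\int_{\mathcal M_i}\mathcal PW^0\cdot\xi\,d\tau\,d\theta+O(e^{-c_0L})|\gamma|\,\|\xi\|_{\mathcal M_i}.$$
The three terms of $W^0$ contribute to $\mathcal PW^0$ as follows.

* The first gives the $\tau$-derivative of a radial function of size $O(1/h)$, supported in $[0,h]$.
* The second gives a term of size $O(e^{-h})$, supported in $[-h,-h+1]$.
* The third gives a term of size $O(e^{-h})$, supported in $[h,h+1]$.

This proves (a).

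Now take $\xi=W^{\tilde\gamma}$, and denote its coefficients by $\tilde a',\tilde A',\tilde B'$. Radial functions are orthogonal to spherical harmonics of degree one. So all pairings tend to zero except
$$\int\mathcal P\big(\chi(\tau+h)e^\tau A'\theta\big)\cdot e^{-\tau}\tilde B'\theta=\frac{|\mathbb S|}d\langle A',\tilde B'\rangle\int\mathfrak p(1+\partial_\tau)\chi\,d\tau,$$
where $\mathfrak p(t)=\prod_{j=0}^{m-1}((1+2j)^2-t^2)$. Since $\mathfrak p(1)=0$, the last integral equals $-\mathfrak p'(1)>0$. This proves (b). ∎

## 5. Proof of Theorem 1

### 5.1 The lower bound

By Lemma 6(a), each real $v_i$ has a negative subspace of dimension $\mathrm{Ind}(v_i)$ consisting of smooth fields compactly supported in the interior of $M_i^*$. Transplant these fields by $w\mapsto\mathrm{pr}_{u_k}(w\circ(\Phi_k^i)^{-1})$. By (T1), the resulting subspaces are negative for $Q$. Their supports are disjoint from one another and from every $\mathcal M_j$.

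At each conformal node, Lemma 8(b) gives a further negative subspace of dimension $\kappa_i^-$. By Lemma 8(a), it is $Q$-orthogonal to every field vanishing on $\mathcal M_i$. This applies to the transplanted fields. It also applies to $W_j^\gamma$ whenever $j\ne i$ is not an ancestor of $i$, which covers one of the two orderings of each pair of nodes.

All these negative subspaces are therefore mutually $Q$-orthogonal, and their dimensions add.

### 5.2 The upper bound

Suppose that the upper bound fails along a subsequence. We may assume that the ordering of the lengths $L_i$ does not depend on $k$. Let $\mathcal W_k$ be a space of dimension $\mathrm{NI}(u_k)$ on which $Q\le0$.

**Step 1: cutting the tree.** Examine the edges in order of increasing length, as in Kruskal's algorithm. Keep an edge unless each of its endpoints is real or is already joined to a real vertex by kept edges. In that case, cut it.

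Each resulting component contains exactly one real vertex. Each endpoint of a cut edge of length $L$ is at distance at most $CL$ from the real vertex of its component.

For real $i\ge1$, let $e(i)$ be the cut edge that leads from the component of $i$ towards the root. If $\pi(i)$ is real, this is the edge from $i$ to $\pi(i)$. When discussing $e(i)$, we write $L$ for its length and $h=\sqrt L$.

On the neck of $e(i)$, place a cut labelled $i$ at $s=h$. If $i$ is a conformal node, place a second cut, labelled $i'$, at $s=L-h$. For a cut $\nu$ at $s=\sigma_\nu$, let
$$\mathcal B_\nu=\{s\le\sigma_\nu+1\},\qquad\mathcal C_\nu=\{\sigma_\nu\le s\le\sigma_\nu+1\},\qquad\eta_\nu=\chi(s-\sigma_\nu).$$
Here $\mathcal B_\nu$ is the full geodesic ball. Put $\mathcal B_0=M$ and $\eta_0=1$.

These balls are nested or disjoint. Let $\nu^-$ label the smallest of them that strictly contains $\mathcal B_\nu$. Define
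$$\omega_\nu=\eta_\nu-\sum_{\tilde\nu^-=\nu}\eta_{\tilde\nu},\qquad\Omega_\nu=\mathcal B_\nu\setminus\bigcup_{\tilde\nu^-=\nu}(\mathcal B_{\tilde\nu}\setminus\mathcal C_{\tilde\nu}).$$
The $\omega_\nu$ form a partition of unity, and $\omega_\nu$ is supported in $\Omega_\nu$.

Let $i$ be real. A cut annulus bounding $\Omega_i$, on an edge of length $L$, can be joined to $\Phi_k^i(K_i)$ by at most $CL$ overlapping blocks in $\Omega_i$. Any block in $\Omega_i$ can be joined to $\Phi_k^i(K_i)$ by at most $C(1+\delta)^2$ such blocks. To see the second assertion, follow a shortest path in the tree to a real vertex. Either it ends at $i$, or it crosses a cut on an edge of length $L$. In the latter case $\delta\ge\sqrt L-C$, and the first assertion applies.

**Step 2: the enlarged space.** If $i$ is not a conformal node, let $\mathcal Z_i\subset\mathfrak k$ be a complement of the kernel of $Y\mapsto Y(p_i)$. For $\zeta_i=Y\in\mathcal Z_i$, put $z_i=Y(u_k)$.

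If $i$ is a conformal node, let $\mathcal Z_i\subset\mathfrak k\oplus\mathbb R^d\oplus\mathbb R^d$ be a complement of the kernel of
$$(Y,c,c')\mapsto Y(p_i)+B_ic+A_ic'.$$
For $\zeta_i=(Y,c,c')\in\mathcal Z_i$, put
$$z_i=Y(u_k)+X_c\cdot\partial u_k,\qquad z_{i'}=e^Lc'\cdot\partial u_k.$$
In both cases $\dim\mathcal Z_i=n_i$, and $z_\nu$ is Jacobi on $\mathcal B_\nu$.

The path from $i$ to $e(i)$ passes only through ghosts. So Proposition 5 gives $u_k\to p_i$ on $\mathcal C_i$. Let $\bar z_\nu$ be the mean of $z_\nu$ on $\mathcal C_\nu$, and put $\bar z_{i'}=0$ if there is no cut $i'$. By Proposition 5 and (10), for $\nu\in\{i,i'\}$ and $1\le j\le m$,
$$|z_\nu|\le C|\zeta_i|\ \text{ and }\ |D^jz_\nu|\le Ce^{-h/4}|\zeta_i|\ \text{ on }\mathcal C_\nu,\qquad|\zeta_i|\le C|\bar z_i+\bar z_{i'}|.\tag{12}$$

At each conformal node choose a subspace $\mathfrak g_i^+\subset\mathfrak g_i$ of dimension $\kappa_i^+$ on which $\mathcal I_i$ is positive definite. Let
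$$\mathcal V_k=\mathcal W_k\oplus\bigoplus_i\mathcal Z_i\oplus\bigoplus_i\mathfrak g_i^+.$$
By assumption, $\dim\mathcal V_k>\sum_i\mathrm{NI}(v_i)$.

Given $(w,\zeta,\gamma)\in\mathcal V_k$, define tangent fields $w_\nu$ on $\mathcal B_\nu$ recursively by
$$w_0=w,\qquad w_i=w_{i^-}+z_i,\qquad w_{i'}=w_{\pi(i)}+z_{i'}+W_i^{\gamma_i}.$$
Put
$$\mathcal N^2=\sum_\nu[w_\nu]^2_{\Omega_\nu}+\sum_{i=0}^\ell\int_{K_i}|w_i\circ\Phi_k^i|^2+\sum_i|\gamma_i|^2.$$

By the Poincaré and Cauchy–Schwarz inequalities, the mean of $w_\nu$ changes by at most $C\sqrt t\,\mathcal N$ along a chain of $t$ blocks in $\Omega_\nu$. By Step 1, for real $i$, the mean of $w_i$ on an adjacent cut annulus is $O(h\mathcal N)$, where $h$ belongs to the edge of that cut. Likewise, the means of $w_{i'}$ on $\mathcal C_i$ and $\mathcal C_{i'}$ differ by $O(h\mathcal N)$.

On $\mathcal C_\nu$ we have $z_\nu=w_\nu-w_{\nu^-}$. Hence $|\bar z_i+\bar z_{i'}|\le Ch\mathcal N$. By (12),
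$$|\zeta_i|\le Ch\mathcal N,\qquad\|w_\nu\|_{\mathcal C_\nu}+\|w_{\nu^-}\|_{\mathcal C_\nu}\le Ch\mathcal N\quad(\nu=i,i').\tag{13}$$
It follows that $\|w_{i'}\|_U\le Ch\mathcal N$ for every block $U\subset\Omega_{i'}$, and on such blocks $\delta\ge h-1$. Together with Step 1, this gives
$$\|w_\nu\|_U\le C(1+\inf_U\delta)\,\mathcal N\qquad\text{for every }\nu\text{ and every block }U\subset\Omega_\nu.\tag{14}$$
In particular, $\mathcal N$ is a norm on $\mathcal V_k$. By the dimension count, we can choose an element with $\mathcal N=1$ and
$$\int(w_i\circ\Phi_k^i)\cdot f_{i,a}=0\qquad\text{for all real }i\text{ and all }a.\tag{15}$$

**Step 3: splitting the second variation.** By the definition of $\omega_\nu$,
$$\sum_\nu\int\omega_\nu\,q(w_\nu)-Q(w)=\sum_{\nu\ne0}\int\eta_\nu\,q(w_\nu-w_{\nu^-},\xi_\nu),\qquad\xi_\nu=w_\nu+w_{\nu^-}.$$
Since $z_\nu$ is Jacobi, (7), (12) and (13) give
$$\int\eta_\nu\,q(z_\nu,\xi_\nu)=\int_{\mathcal C_\nu}\big(\eta_\nu\,q(z_\nu,\xi_\nu)-q(z_\nu,\eta_\nu\xi_\nu)\big)=O(h^2e^{-h/4})=o(1).$$
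This requires no bound on the fields in the rest of $\mathcal B_\nu$, where they may be large.

For $\nu=i'$ there is one more term, coming from $W=W_i^{\gamma_i}$. We have $\eta_{i'}=1$ on the support of $W$, and $Q(W,z_{i'})=0$. Also $[w_{i'}]_{\mathcal M_i}\le1$ and $\|w_{i'}\|_{\mathcal M_i}\le Ch^2$. By Lemma 8, the extra term is
$$Q(W,2w_{i'}-z_{i'}-W)=-c_*\mathcal I_i(\gamma_i)+o(1).$$
Therefore
$$0\ge Q(w)=\sum_\nu\int\omega_\nu|\mathsf a\nabla^mw_\nu|^2+\sum_\nu\int\omega_\nu\,b_{u_k}(w_\nu)+c_*\sum_i\mathcal I_i(\gamma_i)+o(1).\tag{16}$$

**Step 4: passage to the limit.** Along a subsequence, $\gamma_i\to\gamma_i^\infty$, and $w_i\circ\Phi_k^i\rightharpoonup w_i^\infty$ in $W^{m,2}_{\rm loc}(M_i^*)$ for each real $i$. Lemma 6(a) gives $w_i^\infty\in H_i$.

By (7) and (14), the region $\{\delta\ge t\}$ contributes at most $C\sum_{j\ge t}(1+j)^2e^{-j/2}$ in absolute value to the second sum in (16). The remaining region consists of fixed compact parts of the real components, where Rellich's theorem applies. So the second sum converges to $\sum_i\int b_{v_i}(w_i^\infty)$.

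Weak lower semicontinuity of the first sum now gives
$$\sum_{i=0}^\ell Q_{v_i}(w_i^\infty)+c_*\sum_i\mathcal I_i(\gamma_i^\infty)\le0.$$
By (15), Lemma 6(b) and the choice of $\mathfrak g_i^+$, all $w_i^\infty$ and $\gamma_i^\infty$ vanish. Returning to (16), we find
$$\sum_\nu\int\omega_\nu|\mathsf a\nabla^mw_\nu|^2\to0.\tag{17}$$

**Step 5: the contradiction.** Consider the $\mathbb E$-valued function
$$\tilde w=w+\sum_{\nu\ne0}\eta_\nu(z_\nu-\bar z_\nu)+\sum_iW_i^{\gamma_i}\in W_0^{m,2}(M,\mathbb E).$$
On $\Omega_\nu$, the difference $\tilde w-w_\nu$ is a constant plus terms supported in the cut annuli. By (12) and (13), $[\tilde w-w_\nu]_{\Omega_\nu}\to0$.

So $[\tilde w]_M$ is bounded, and (17) gives $\int|\mathsf a\nabla^m\tilde w|^2\to0$. On each compact subset of $M_0^*$ we eventually have $\tilde w=w_0$. By Poincaré's inequality, $\tilde w$ is bounded in $W^{m,2}(M)$, and its weak limit is $w_0^\infty=0$.

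Gårding's inequality now gives $\tilde w\to0$ in $W^{m,2}(M)$. By (8), $[\tilde w]_M\to0$. Hence $\mathcal N\to0$, which contradicts $\mathcal N=1$. ∎

### 5.3 Proof of Corollary 2

Part (a) holds because $n_i=n$ for every $i$.

For (b), the limit in Lemma 8(b) must be symmetric in $\gamma$ and $\tilde\gamma$. For $T,\tilde T\in\mathfrak{so}(d)$ this says $\operatorname{tr}(S[T,\tilde T])=0$. Commutators span $\mathfrak{so}(d)$ when $d\ge3$, so $S$ is symmetric. In an eigenbasis of $S$, for skew-symmetric $T$,
$$\mathcal I_i(\sigma I+T,0)=-\sigma^2\operatorname{tr}S+\sum_{a<b}(s_a+s_b)T_{ab}^2.$$
If $S\ne0$, these coefficients are not all zero. Since $\sum_{a<b}(s_a+s_b)=(d-1)\operatorname{tr}S$, both signs then occur. ∎

## 6. Proof of Theorem 3

Under stereographic projection, $(-\Delta)^m$ corresponds to the operator
$$\mathsf P=\prod_{j=0}^{m-1}\big(-\Delta_{S^d}+j(d-1-j)\big),$$
and $\int u\cdot\mathsf Pu$ is conformally invariant; see [Be]. The eigenvalue of $\mathsf P$ on spherical harmonics of degree $l$ is $l(l+1)\cdots(l+d-1)$.

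Hence the identity map of $S^d$ is critical, with $Q(w)=\int w\cdot(\mathsf P-d!)w$. Conformal vector fields lie in the kernel. Every tangent field is the sum of a conformal gradient field and a field of mean zero in $\mathbb R^{d+1}$. On fields of mean zero $Q\ge0$, with equality only for linear tangent fields, that is, Killing fields. Therefore
$$\mathrm{Ind}(\mathrm{id})=0,\qquad\mathrm{Null}(\mathrm{id})=\mathsf c:=\tfrac12(d+1)(d+2),\tag{18}$$
and the kernel consists exactly of the conformal fields.

### Proof of (a)

Let $d=4$, let $S=\operatorname{diag}(3,-1,-1,-1)$, and let
$$v(y)=\frac{(2y,\,|y|^2-1)}{1+|y|^2}.$$
Call a map or a field *odd* if it intertwines $y\mapsto-y$ with $\operatorname{diag}(-I_4,1)$. Put $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\mathcal X^j_t$ be the space of odd tangent fields $w$ along $v$ for which $\langle y\rangle^{-t}w$ is bounded in $C^{j,1/2}$ with respect to the metric $\langle y\rangle^{-2}dy^2$.

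Let $J$ be the Jacobi operator of $v$, and put $\mathcal J=\langle y\rangle^4J$. This elliptic operator is exponentially asymptotic to $\mathcal P$, whose characteristic roots are integers. We use the standard Fredholm theorem on manifolds with cylindrical ends [LM, MP]: for $t\notin\mathbb Z$, the operator $\mathcal J:\mathcal X^4_t\to\mathcal X^0_t$ is Fredholm, and its range is the annihilator, for the measure $\langle y\rangle^{-4}dy$, of the odd Jacobi fields of size $O(|y|^{-t})$.

For $t>0$, such Jacobi fields belong to $W^{2,2}(S^4)$. By (18), they are among the fields
$$z_T=(Ty)\cdot\partial v=(-2T^\top y/|y|^2,0)+O(|y|^{-2}),\qquad T\in\mathfrak{co}(4).$$
No nonzero $z_T$ is $O(|y|^{-3/2})$. So $\mathcal J$ has a bounded right inverse $\mathcal G$ for $t=3/2$.

Let $w_*=\mathrm{pr}_v(Sy,0)=(Sy,0)+O(1)$. Then $\mathcal Jw_*\in\mathcal X^0_0$. By Green's formula, $\int Jw_*\cdot z_T\,dy$ is a boundary term at infinity. As in Lemma 8(b), it is a constant multiple of $\langle S,T^\top\rangle$. This vanishes because $S$ is symmetric and trace-free. The case $t=1/2$ therefore gives an odd Jacobi field
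$$w_1\in w_*+\mathcal X^4_{1/2}.$$

For a small tangent field $w$, put $U=(v+w)/|v+w|$. The map $U$ is biharmonic exactly where
$$\langle y\rangle^4\,\mathrm{pr}_v\,\mathrm{pr}_U\Delta^2U=\mathcal Jw+\mathcal R_2(w)$$
vanishes. Here $\mathcal R_2$ is a smooth function of the cylindrical $4$-jet of $w$, with uniformly bounded coefficients, and it vanishes to second order at $w=0$.

Fix a small $\varrho>0$. For $\epsilon\ll\varrho$, consider the map
$$w'\mapsto-\mathcal G\big[\chi(\log(\epsilon|y|/\varrho))\,\mathcal R_2(\epsilon w_1+w')\big]$$
on the ball of radius $\epsilon^{3/2}$ in $\mathcal X^4_{3/2}$. On the support of the cutoff, $\epsilon w_1+w'$ has local norm at most $C\epsilon\langle y\rangle\le C\varrho$. So the image has norm at most $C\epsilon^2(\varrho/\epsilon)^{1/2}=C\varrho^{1/2}\epsilon^{3/2}$, and the Lipschitz constant is at most $C\varrho$. For small $\varrho$ there is a fixed point. It gives a smooth biharmonic map $U_\epsilon$ on $B_{\varrho/\epsilon}$.

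Put $u_\epsilon(x)=U_\epsilon(x/\epsilon)$. Then $U_\epsilon\to v$ locally smoothly. By the bounds above and interior estimates,
$$|x|^j|\nabla^ju_\epsilon|\le C_j\big(|x|+\epsilon/|x|\big)\qquad\text{for }\epsilon\le|x|\le\varrho/2,\ j\ge1.$$
So $u_\epsilon$ is bounded in $W^{2,2}(B_{\varrho/2})$, and a subsequence bubble converges, with the single bubble $v$ and a limit
$$v_0(x)=(Sx,1)+O(|x|^{3/2}).$$
Restrict to a ball so small that $Q_{v_0}$ is positive definite, which is possible by Poincaré's inequality, and rescale it to $B^4$.

Now $A_1^\top B_1$ is a positive multiple of $S$. By Corollary 2(b), $\kappa_1^\pm\ge3$. Also $n_1=4$, and $\mathrm{NI}(v)=15$ by (18). Theorem 1 gives
$$3\le\mathrm{Ind}(u_k)\le\mathrm{NI}(u_k)\le15-4-3=8.$$

### Proof of (b)

After integration by parts, $E(u)=\frac12\int_{S^d}u\cdot\mathsf Pu$ belongs to our class. Let $N=(S^d)^{\ell+1}$ and $u_k=(\mathrm{id},\varphi_k^1,\dots,\varphi_k^\ell)$, where the $\varphi_k^i$ are Möbius maps concentrating at distinct points.

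The second variation splits over the factors. By (18), all indices vanish and $\mathrm{NI}(u_k)=(\ell+1)\mathsf c$. Each $v_i$ has one Möbius factor and $\ell$ constant factors, so $\mathrm{NI}(v_i)=\mathsf c+\ell d$. Finally, $n_i=(\ell+1)d$. The upper bound is
$$(\ell+1)(\mathsf c+\ell d)-\ell(\ell+1)d=(\ell+1)\mathsf c.$$
Thus both bounds are attained. The upper bound in (1) is too large by $\ell(\ell+1)d$.

### Proof of (c)

Consider the rational maps
$$u_k(z)=z+\frac1k\sum_{i=1}^\ell\frac1{z-a_i},$$
with distinct $a_i$, as maps into an equator $S^2\subset S^n$. Use a conformal metric on the domain that is flat near the $a_i$, and take $\mathfrak k=\mathfrak{so}(n+1)$. All nodes are conformal, and $n_i=n$.

Each $v_i$ is a Möbius parametrisation of the equator. In each normal direction its Jacobi operator is $-\Delta_{S^2}-2$. So $\mathrm{Ind}(v_i)=n-2$ and $\mathrm{NI}(v_i)=4n-2$.

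We have $B_i=A_i\operatorname{diag}(1,-1)$. Consider the infinitesimal rotations fixing $p_i$ that map $T_{p_i}S^2$ to its normal space, by an arbitrary linear map $R$. On them,
$$\mathcal I_i=|RA_ie_1|^2-|RA_ie_2|^2.$$
Hence $\kappa_i^\pm\ge n-2$, and Theorem 1 gives
$$\mathrm{Ind}(u_k)\ge(n-2)(2\ell+1),\qquad\mathrm{NI}(u_k)\le2n\ell+4n-2.$$
These two bounds differ by $4\ell+3n$. On the other hand, rational deformations and rotations of the equator supply $4(\ell+1)+2+3(n-2)=4\ell+3n$ independent Jacobi fields along $u_k$. So both bounds are equalities. ∎

In each normal direction, (c) recovers the known index $2\deg-1$ and nullity $3$ of a generic rational map [EK].
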